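\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{subsection}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
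\newcommand{\gp}{\mathrm{gp}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ver}{\mathrm{ver}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\logH}{\mathrm{logH}}
\newcommand{\logSH}{\mathrm{logSH}}
\newcommand{\logDA}{\mathrm{logDA}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\lSm}{\mathrm{lSm}}
\newcommand{\sNis}{\mathrm{sNis}}
\newcommand{\setale}{\mathrm{s\acute{e}t}}
\newcommand{\ketale}{\mathrm{k\acute{e}t}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Comparison theorems in $\A^1$-homotopy theory of log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park constructed the $\A^1$-local stable motivic homotopy category $\SH(S)$ of an fs log scheme $S$. For trivial log structures, he identified it with the $\A^1$-localization of $\logSH(S)$ and with the category of Morel--Voevodsky. We extend both comparisons to arbitrary log structures. We prove that $\SH(S)$ is always the $\A^1$-localization of $\logSH(S)$. This was expected for the Kummer \'etale topology in a special case and was not expected for the Nisnevich topology. We deduce that $\SH$ is the universal theory under $\logSH$ with the localization property. We also describe all compact objects of $\SH(S)$ in terms of motivic spectra over schemes. The main tool is descent for a topology in which one can extract roots of any order from the log structure.
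\end{abstract}

\maketitle

\section{Introduction}

Two motivic homotopy theories are available over an fs log scheme $S$, and both start from dividing Nisnevich sheaves on the category $\lSm/S$ of fs log schemes log smooth over $S$. Binda, Park, and {\O}stv{\ae}r \cite{logDM}, \cite{logSH} contract $\square:=(\P^1,\infty)$ and obtain $\logSH(S)$. Park \cite{logA1} contracts $\A^1$, inverts the class $\ver$ generated by the open immersions
\[
X-\partial_SX\to X\qquad (X\in \lSm/S),
\]
and obtains $\SH(S)$. Here $\partial_SX$ is the locus where $X$ is not vertical over $S$. He proves that $\SH$ has the localization property.

If the log structure of $S$ is trivial, Park's comparison theorem \cite[Remark 2.5.6, Proposition 2.5.7]{logA1} gives equivalences
\begin{equation}\label{park}
(\A^1)^{-1}\logSH(S)\simeq \SH(S)\simeq \SH^{\mathrm{MV}}(S),
\end{equation}
where the last term is the category of Morel--Voevodsky. Our aim is to remove the hypothesis on the log structure.

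\medskip

For the first equivalence, Park \cite[Remark 2.5.8]{logA1} expects an extension to the Kummer \'etale theory, at least if $S$ has a chart $\N$. He does not expect one for the Nisnevich theory, and he leaves open a test case over $\A_\N$ \cite[Remark 4.3.11]{logA1}. The later work on the six operations \cite{logGysin}, \cite{logshriek}, \cite{logsix} keeps $\ver$-invariance as a separate axiom.

For the second equivalence, partial substitutes are known. Certain hom spectra over $\A_\N$ and the cohomology of boundaries are expressed through schemes in \cite[Theorem 4.3.5, Corollary 4.4.3]{logA1}. The projection formula of \cite{logshriek} controls the motives of strict smooth morphisms. Motives over the standard log point are compared with quasi-unipotent motives over $\G_m$ in \cite{lognearby}.

\medskip

Let $S$ be any fs log scheme in the setting of \cite{logA1}, and let $\tau$ be the strict Nisnevich, strict \'etale, or Kummer \'etale topology. We prove the following.
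\begin{itemize}
\item The first equivalence in \eqref{park} always holds (Theorem \ref{main}):
\[
(\A^1)^{-1}\logSH_\tau(S)\simeq \SH_\tau(S).
\]
It holds for the effective categories too. In fact, the pointed space $X/(X-\partial_SX)$ is already contractible once $\square$ and $\A^1$ are (Theorem \ref{unstable}). The comparison itself fails for spaces (Remark \ref{sharp}).
\item Consequently, contracting $\A^1$ in $\logSH_\tau$ suffices for the localization property. It is also necessary: every functor from $\logSH^\eff_\tau$ to a theory with the localization property factors through $\SH^\eff_\tau$ (Theorem \ref{universal}).
\item Every log motive satisfies descent for the pullbacks of
\[
\A_\N\times\G_m\to\A_\N,\qquad (y,u)\mapsto uy^n,
\]
whether or not $n$ is invertible (Corollary \ref{descent}). No $\A^1$-invariance is needed. Adding these covers gives the \emph{root Nisnevich topology}. We deduce $\logSH_\setale\simeq\logSH_\ketale$ and $\SH_\setale\simeq \SH_\ketale$ (Theorem \ref{kummer}). For motives with transfers over a field, the agreement of the two \'etale theories was conjectured in \cite[Conjecture 8.6.1]{logDM} and proved by Chen \cite{Chen} by a different method.
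\item The second equivalence in \eqref{park} extends as follows (Theorem \ref{structure}). The presheaf of compact objects $X\mapsto\SH(X)^\omega$ on $\lSm/S$ is the root Nisnevich sheafification of
\[
X\mapsto \Mod_{\cK_X}(\SH^{\mathrm{MV}}(\ul X))^\omega ,
\]
where the algebra $\cK_X$ is computed on charts by operations on schemes. So all hom spectra between compact log motives can be expressed through schemes. Only this result uses a theorem from the sequels to \cite{logA1}.
\end{itemize}

\medskip

The proof of the first result removes $\partial_SX$ one divisor at a time. By excision, each divisor can be replaced by the boundary of a family of half-lines in $\cM^\gp$. The endpoint of such a half-line is a maximum of rational multiples of sections of $\cM^\gp$. Dividing covers remove the maximum and root covers remove the denominators. What remains is $\G_m\to\A_\N$.

Several ideas are borrowed. The homotopy in Lemma \ref{artin} is the weighted homotopy of Annala--Hoyois--Iwasa \cite[\S 4]{AHI}. The presheaves $\cA$ and $\cL$ below are versions of the toric stack $[\A_\N/\G_m]$ of Olsson \cite{Olsson} and of the tropical multiplicative group. Lemma \ref{excision} comes from the proof of the purity theorem in \cite{MV}, and a similar excision appears in \cite[Proposition 2.4.3]{logA1}. Assuming $\ver$-invariance, Park finds Kummer log smooth morphisms with conservative pullback \cite[Proposition 2.4.3]{logshriek}. We argue in the opposite direction, from root covers to $\ver$-invariance.

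\subsection*{Notation and conventions}
We follow \cite{logA1}, and \cite{Ogu} for log geometry. Log structures are Zariski and are written additively. Fiber products are taken in fs log schemes.

\medskip
\begin{tabular}{l|l}
$\lSch$ & finite dimensional separated noetherian fs log schemes\\
$\ul X$ & the underlying scheme of $X$\\
$\tau$ & one of $\sNis$, $\setale$, $\ketale$; omitted if it is $\sNis$\\
$M(X)$ & the motive of $X\in\lSm/S$\\
$Q_G$, $Q_q$ & the localization of a monoid $Q$ at a face $G$ or an element $q$\\
$\ol Q$ & the quotient of $Q$ by its units\\
$B/A$ & the pointed cofiber of a morphism of presheaves $A\to B$\\
$[B/\G_m]$ & the homotopy orbits of an action, formed in presheaves
\end{tabular}

\section{Root descent}

We fix terminology in \S\ref{review} and prove descent for root covers in \S\ref{roots}. In \S\ref{etale}, we compare the two \'etale theories. Throughout this section, $S\in\lSch$.

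\subsection{Review of log motivic spaces}\label{review}

Let $\logH(S)$ be the $\infty$-category of $\square$-invariant dividing Nisnevich sheaves of spaces on $\lSm/S$. A morphism of presheaves is a \emph{$\square$-equivalence} if it becomes invertible in $\logH(S)$. It is a \emph{$(\square,\A^1)$-equivalence} if it becomes invertible in $(\A^1)^{-1}\logH(S)$. A presheaf is \emph{contractible}, in either sense, if its morphism to the final presheaf $S=*$ is an equivalence.

Both notions have the following standard properties.
\begin{enumerate}
\item[(a)] Equivalences are stable under colimits and under products with any presheaf. Hence pointed equivalences are stable under smash products.
\item[(b)] For $g\colon Y\to S$ log smooth, the restriction $g^*$ and its left adjoint $g_\sharp$ preserve equivalences. On pointed presheaves, $g_\sharp(Z_+)\simeq Z_+$ for $Z\in\lSm/Y$, and $g_\sharp g^*K\simeq K\wedge Y_+$.
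\item[(c)] A monomorphism that is locally surjective for the dividing Nisnevich topology is an equivalence. Strict Nisnevich distinguished squares become cocartesian.
\end{enumerate}

We use the stable categories of \cite[Definitions 2.2.7, 2.5.5]{logA1}. Among the $\tau$-sheaves of spectra on $\lSm/S$ that invert dividing covers, the $\square$-invariant ones form $\logSH_\tau^\eff(S)$. Those that are $\A^1$-invariant and invert every $X-\partial_SX\to X$ form its full subcategory $\SH_\tau^\eff(S)$. Stabilizing with respect to $(\P^1,0+\infty)$ and $\G_m$, pointed at $1$, gives $\logSH_\tau(S)$ and $\SH_\tau(S)$. Complexes of modules over a commutative ring $\Lambda$ give the variants $\logDA$ and $\DA$.

\begin{df}
For $Z\in\lSm/S$, we set
\begin{gather*}
\cM(Z):=\Gamma(Z,\cM_Z),\qquad \cM^\gp(Z):=\Gamma(Z,\cM_Z^\gp),\\
\cA(Z):=\cM(Z)/\cO^*(Z),\qquad \cL(Z):=\cM^\gp(Z)/\cO^*(Z),
\end{gather*}
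where the last two are quotients of monoids. For $a,b\in\cM^\gp(Z)$, we write $a\le b$ if $b-a\in\cM(Z)$.
\end{df}

The relation $\le$ induces a partial order on the torsion free group $\cL(Z)$, with positive cone $\cA(Z)$. Since $\cM_Z$ is saturated, $na\geq0$ implies $a\geq0$ for $n\geq1$. The presheaf $\cM$ is represented by $S\times \A_\N$. The action of $\G_m$ on it is free, so $\cA\simeq[\A_\N/\G_m]$.

\subsection{Root covers}\label{roots}

\begin{df}
Let $X\in\lSch$, $m\in\Gamma(X,\cM_X)$, and $n\geq1$. The homomorphism $\N\to\N\oplus\Z$ sending $1$ to $(n,1)$ induces $\A_\N\times\G_m\to\A_\N$. Its pullback along $m\colon X\to\A_\N$ is the \emph{root cover} $R_{n,m}\to X$. It is log smooth because $\Z^2/\Z(n,1)$ is torsion free.

An \emph{elementary covering} is a finite strict Nisnevich covering, a dividing cover, or a root cover. A \emph{root Nisnevich covering} is a family obtained by composing finitely many elementary coverings. These families are stable under pullback, and they generate the \emph{root Nisnevich topology}.
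\end{df}

A morphism $Z\to X$ lifts to $R_{n,m}$ exactly when $m\in n\cA(Z)$. We write $U_{n,m}\subset X$ for this sieve.

\begin{lem}\label{compare}
For $c\in\cM^\gp(Z)$, there is a composite of finite Zariski coverings and dividing covers of $Z$ on each member of which $c\geq0$ or $c\le0$.
\end{lem}
\begin{proof}
Zariski locally, $c=c_1-c_2$ with $c_1,c_2\in\cM(Z)$. Pull back the log blow-up of the origin of $\A_{\N^2}$ and its two affine charts along $(c_1,c_2)$.
\end{proof}

\begin{lem}\label{artin}
The presheaf $\cA$ is $\square$-contractible.
\end{lem}
\begin{proof}
Let $\G_m$ act on $\square$ by scaling. The invariant opens $\A^1$ and $\square-\{0\}\simeq\A_\N$ cover $\square$, and their intersection is $\G_m$. Taking homotopy orbits gives a $\square$-equivalence
\[
\cA\simeq[\A_\N/\G_m]\big/[\G_m/\G_m]\to[\square/\G_m]\big/[\A^1/\G_m].
\]
So it suffices to show that the projections from $[\square/\G_m]$ and $[\A^1/\G_m]$ to $[*/\G_m]$ are $\square$-equivalences. The first is a colimit of the projections $\square\times\G_m^k\to\G_m^k$.

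The Zariski sheafification of the second is the morphism $\pi\colon\Theta\to\mathrm{Pic}$ from the stack of line bundles with a section to the stack of line bundles. The zero section $z$ satisfies $\pi z\simeq\id$. Let $x$ be a section of $\cO(1)$ on $\P^1$ with divisor $0$. The morphism
\[
\square\times\Theta\to\Theta,\qquad (t,(L,s))\mapsto(L\otimes t^*\cO(1),\,s\otimes t^*x)
\]
restricts to $z\pi$ at $0$ and to $\id$ at $1$. Hence $\pi$ is a $\square$-equivalence.
\end{proof}

\begin{thm}\label{root}
For $m\in\cM(S)$ and $n\geq1$, the presheaf $S/U_{n,m}$ is $\square$-contractible.
\end{thm}
\begin{proof}
Consider the subpresheaves
\[
H^+_m:=\{a\in\cL:na\geq m\},\qquad H^-_m:=\{a\in\cL:na\le m\}.
\]
We have $H_m^+\subset\cA$, and $\cA$ acts on $H^+_m$ by addition. The projection $H^+_m\times\cA\to H^+_m$ is a $\square$-equivalence by Lemma \ref{artin}. Its sections $a\mapsto(a,0)$ and $a\mapsto(a,m)$ are therefore homotopic in $\logH(S)$. Composing with the action, we see that the identity of $H^+_m$ is homotopic to
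\[
H^+_m\hookrightarrow\cA\xrightarrow{+m}H^+_m.
\]
Thus $H_m^+$ is a retract of $\cA$ in $\logH(S)$, so it is $\square$-contractible. The map $a\mapsto m-a$ identifies $H^-_m$ with $H^+_{(n-1)m}$, so $H^-_m$ is $\square$-contractible too.

Since $\cL$ is torsion free, $H^+_m\cap H^-_m=\{a:na=m\}$ is isomorphic to $U_{n,m}$. The union $H^+_m\cup H^-_m$ is the pushout along this intersection. Its inclusion into $\cL$ is locally surjective by Lemma \ref{compare}, applied to $na-m$. Hence in $\logH(S)$ we have
\[
\cL\simeq *\amalg_{U_{n,m}}*=S/U_{n,m}.
\]
The left-hand side does not depend on $n$. For $n=1$, the right-hand side is $S/S=*$.
\end{proof}

We will use the following fact \cite[Corollary C.2]{Hoyois}. A presheaf that satisfies descent for a pullback stable collection of sieves is a sheaf for the topology that they generate.

\begin{cor}\label{descent}
Let $\{g_i\colon S_i\to S\}$ be a root Nisnevich covering.
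\begin{enumerate}
\item[\textup{(1)}] A pointed presheaf $K$ on $\lSm/S$ is $(\square,\A^1)$-contractible if every $g_i^*K$ is.
\item[\textup{(2)}] Every object of $\logSH^\eff(S)$ is a root Nisnevich sheaf.
\item[\textup{(3)}] Let $h_k\colon Y_k\to S$ be the terms of the \v{C}ech nerve of $\coprod S_i\to S$. Then $\cF\simeq\colim_k h_{k\sharp}h_k^*\cF$ for $\cF\in\SH(S)$. In particular, the $g_i^*$ are jointly conservative on $\SH(S)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) We may assume that the covering is elementary. Let $U\subset S$ be the sieve it generates. Then $S/U$ is $\square$-contractible by (c) or Theorem \ref{root}. The presheaf $U$ is a colimit of iterated fiber products $Z$ of the $S_i$, and each $K\wedge Z_+$ is contractible by (b). So both outer terms of the cofiber sequence
\[
K\wedge U_+\to K\to K\wedge(S/U)
\]
are contractible. Contractibility of the first term makes the second arrow an equivalence, so $K$ is contractible.

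(2) For $f\colon X\to S$ in $\lSm$, apply Theorem \ref{root} over $X$ and then apply $f_\sharp$. We see that $\cF(X)\to\cF(U_{n,m})$ has zero fiber for $\cF\in\logSH^\eff(S)$. Hence $\cF$ satisfies descent for all elementary coverings.

(3) By (2), we have $\colim_kM(Y_k)\simeq\unit$. Tensor this with $\cF$.
\end{proof}

\subsection{The two \'etale topologies}\label{etale}

For a morphism $f\colon X\to S$ and a point $x\in X$, we set
\[
C_{f,x}:=\mathrm{coker}(\ol\cM^\gp_{S,f(x)}\to\ol\cM^\gp_{X,x}).
\]

\begin{lem}\label{torsion}
Let $f\colon X\to S$ be a morphism in $\lSch$. There is a root Nisnevich covering $\{S_i\to S\}$ such that, for each pullback $f'\colon X\times_SS_i\to S_i$, all groups $C_{f',x'}$ are torsion free.
\end{lem}
\begin{proof}
We may assume that $S$ has a chart $P$. Finitely many charts of $f$ cover $X$, and each has finitely many faces. So some $n\geq1$ kills the torsion of every $C_{f,x}$. Let $S'\to S$ be the composite of the root covers of order $n$ of a finite set of generators of $P$.

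Let $x'\in X':=X\times_SS'$ lie over $x$, $s'$, and $s$, and set
\[
E:=\ol\cM^\gp_{X,x}\oplus_{\ol\cM^\gp_{S,s}}\ol\cM^\gp_{S',s'}.
\]
Then $\ol\cM^\gp_{X',x'}$ is $E$ modulo torsion. Indeed, $X'$ has a chart given by the saturated pushout of charts of $X$ and $S'$. Each element of this chart has a multiple $q+p'$ with $q$ and $p'$ in the two charts. If the element is a unit at $x'$, then $q$ and $p'$ are units at $x$ and $s'$. So the surjection from $E$ to the torsion free group $\ol\cM^\gp_{X',x'}$ has torsion kernel.

It follows that $C_{f',x'}$ is the quotient of $C_{f,x}$ by the image of the torsion of $E$. Suppose that $q\in\ol\cM^\gp_{X,x}$ is torsion in $C_{f,x}$. Then $nq$ comes from some $p\in\ol\cM^\gp_{S,s}$, and $p=np'$ in $\ol\cM^\gp_{S',s'}$ for some $p'$. Thus $q-p'$ is torsion in $E$ and has the same image in $C_{f,x}$ as $q$. Hence $C_{f',x'}$ is $C_{f,x}$ modulo its torsion.
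\end{proof}

The reduction of Kummer \'etale descent to roots is well known; compare \cite[Lemma 4.1]{MW}.

\begin{thm}\label{kummer}
We have $\logSH^\eff_\setale(S)=\logSH^\eff_\ketale(S)$. The same holds for $\logSH$, $\SH^\eff$, $\SH$, and their $\Lambda$-linear variants.
\end{thm}
\begin{proof}
Let $V\to X$ be a surjective Kummer \'etale morphism in $\lSm/S$. A Kummer morphism $f$ is strict if all $C_{f,x}$ are torsion free. By Lemma \ref{torsion}, $V\to X$ therefore becomes a strict \'etale cover on a root Nisnevich covering of $X$. So it is a cover for the topology generated by the strict \'etale and root Nisnevich topologies. By Corollary \ref{descent}(2), every object of $\logSH^\eff_\setale(S)$ is a Kummer \'etale sheaf. The converse inclusion is clear.

The $\Lambda$-linear case follows by passing to underlying spectra. The remaining categories are obtained by applying the same localization or stabilization to both sides.
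\end{proof}

\section{Comparison with \texorpdfstring{$\logSH$}{logSH}}

After three geometric lemmas in \S\ref{preliminary}, we prove the first comparison theorem in \S\ref{removing}. In \S\ref{localization}, we characterize $\SH$ by the localization property. Throughout this section, $S\in\lSch$.

\subsection{Preliminary lemmas}\label{preliminary}

An inclusion $P\subset Q$ of fs monoids is \emph{good} if $Q^\gp$ and $Q^\gp/P^\gp$ are torsion free. In this case $\A_Q\to\A_P$ is log smooth, with sheaf of log differentials $\cO\otimes(Q^\gp/P^\gp)$.

Kato's structure theorem for log smooth morphisms is \'etale local. The next lemma is a Zariski local replacement, at the price of a torus factor.

\begin{lem}\label{chart}
Let $f\colon X\to S$ be log smooth, and let $x\in X$. Write $\kappa\colon P\to Q$ for $\ol\cM_{S,f(x)}\to\ol\cM_{X,x}$, and assume that $\alpha\colon P\to\cM(S)$ is a chart neat at $f(x)$. Then
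\[
\theta\colon P\to Q\oplus P^\gp,\qquad p\mapsto(\kappa(p),p)
\]
is a good inclusion. With $T:=\A_{Q^\gp}$, there are an open neighborhood $V$ of $x$ and a strict smooth $S$-morphism
\[
h\colon V\times T\to S\times_{\A_P}\A_{Q\oplus P^\gp}.
\]
\end{lem}
\begin{proof}
The groups $P^\gp$ and $Q^\gp$ are free, and $q\mapsto(q,0)$ identifies $Q^\gp$ with the cokernel of $\theta^\gp$. So $\theta$ is good.

Choose $V$ with a chart $\beta\colon Q\to\cM(V)$ neat at $x$ \cite[Proposition II.2.3.7]{Ogu}. After shrinking $V$, we have $f^*\alpha=\beta\kappa+\gamma$ for a homomorphism $\gamma\colon P^\gp\to\cO^*(V)$. Let $\chi\colon Q^\gp\to\cO^*(T)$ be the tautological homomorphism, and define
\[
\beta'(q,p):=\beta(q)+\gamma(p)+\chi(q-\kappa^\gp(p))\in\cM(V\times T).
\]
This differs from $\beta(q)$ by a unit, so $\beta'$ is a chart. Since $\beta'\theta=f^*\alpha$, it defines a strict $S$-morphism $h$.

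On log differentials over $S$, the morphism $h$ induces
\[
\cO\otimes Q^\gp\to\Omega^1_{V/S}\oplus\Omega^1_T,\qquad q\mapsto(d\log\beta(q),d\log\chi(q)),
\]
where all sheaves are pulled back to $V\times T$. The second component is an isomorphism, so this map is split injective. By \cite[Proposition 3.12]{Kato}, $h$ is log smooth. Being strict, it is smooth.
\end{proof}

For a morphism $X\to W$ and a closed subscheme $D\subset\ul W$, we write $X_D:=\ul X\times_{\ul W}D$.

\begin{lem}\label{excision}
Let $X\to W$ and $X'\to W$ be strict \'etale morphisms in $\lSm/S$. If $X_D\simeq X'_D$ over $D$, then $X/(X-X_D)\simeq X'/(X'-X'_D)$ in $\logH(S)$.
\end{lem}
\begin{proof}
The graph of the isomorphism is open in $X_D\times_DX'_D$. Remove its closed complement from $X\times_WX'$ to obtain $X''$. The projections $X''\to X$ and $X''\to X'$ are strict \'etale and are isomorphisms over $D$. Now use (c).
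\end{proof}

A \emph{facet} of an fs monoid $Q$ is a face $F$ with $Q/F\simeq\N$. Every proper face is contained in a facet.

\begin{lem}\label{interval}
Let $P\subset Q$ be good, with $P=Q\cap P^\gp$ and $Q^\gp=P^\gp\oplus\Z e$. Let $Y\to\A_P$ be a morphism in $\lSch$, and set $W_Y:=Y\times_{\A_P}\A_Q$. Then $e$ embeds $W_Y$ into the presheaf $\cM^\gp$ on $\lSm/Y$. After replacing $Y$ by the members of a root Nisnevich covering, the following hold.
\begin{enumerate}
\item[\textup{(1)}] The image is $\{z\geq b\}$, $\{z\le b'\}$, or $\{b\le z\le b'\}$ for some $b\le b'$ in $\cM^\gp(Y)$.
\item[\textup{(2)}] Assume that $P$ is a facet of $Q$, and let $W_Y^\circ\subset W_Y$ be the open locus where some element of $Q-P$ is a unit. Then $(W_Y,W_Y^\circ)\simeq(Y\times\A_\N,Y\times\G_m)$ over $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose finitely many generators of $Q$. Those outside $P$ have nonzero $e$-coordinate. Replace them by positive multiples whose $e$-coordinates are $\pm n$ for a single $n\geq1$. We obtain finite sets $I,J\subset P^\gp$, not both empty, such that $Q$ is the saturation in $Q^\gp$ of the monoid generated by
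\[
P,\qquad ne-c\ \ (c\in I),\qquad c'-ne\ \ (c'\in J).
\]
A $Y$-morphism $Z\to W_Y$ is an extension of $P\to\cM(Z)$ to $Q$, and it is determined by the image $z$ of $e$. Since $\cM_Z$ is saturated,
\[
W_Y(Z)=\{z\in\cM^\gp(Z): nz\geq c\text{ for }c\in I,\ nz\le c'\text{ for }c'\in J\}.
\]

After root covers of order $n$ of generators of $P$, each $c\in I\cup J$ equals $nb_c$ up to a unit, for some $b_c\in\cM^\gp(Y)$. By Lemma \ref{compare}, we may assume that the $b_c$ are pairwise comparable. Let $b$ be a largest $b_c$ with $c\in I$, and let $b'$ be a smallest $b_{c'}$ with $c'\in J$, when these sets are nonempty. If both are nonempty, then $b\le b'$ because $c'-c\in Q\cap P^\gp=P$. This proves (1).

In (2), we may change the sign of $e$ so that $J=\emptyset$. Then $z\mapsto z-b$ identifies $W_Y$ with $Y\times\A_\N$. A point lies in $W_Y^\circ$ exactly when $nz-c$ is a unit there for some $c\in I$. In
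\[
nz-c=n(z-b)+(nb-c),
\]
both summands lie in $\cM$, and the second is a unit for at least one $c$. So the condition says that $z-b$ is a unit.
\end{proof}

\subsection{Removing vertical boundaries}\label{removing}

A homomorphism of saturated monoids is vertical if its image lies in no proper face. For $f\colon X\to S$, the closed subset $\partial_SX$ consists of the points $x$ at which $\cM_{S,f(x)}\to\cM_{X,x}$ is not vertical. It is empty if $f$ has a vertical chart. See \cite[\S 2.3]{logA1}.

\begin{thm}\label{unstable}
For every $X\in\lSm/S$, the presheaf
\[
C(X):=X/(X-\partial_SX)
\]
is $(\square,\A^1)$-contractible.
\end{thm}
\begin{proof}
We work in $(\A^1)^{-1}\logH$. The construction $C$ takes a cover by two opens to a cocartesian square. So $C(X)$ is contractible if $X$ has a finite open cover such that $C(V)$ is contractible for every open $V$ of every member. We use this whenever we localize on $X$.

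(I) \emph{Reduction to a good chart.} By (b), we may replace $S$ by an open subscheme containing the image of $X$. For a split torus $T$, the presheaf $C(X)$ is a retract of $C(X\times T)$. By Lemma \ref{chart}, we may therefore assume that $S$ has a chart $P$ and that $X$ is strict smooth over $S\times_{\A_P}\A_Q$ for a good inclusion $P\subset Q$.

We treat all such $X$ by induction on the rank of $\ol Q^\gp$. If $P\subset Q$ is vertical, as it is in rank $0$, then $\partial_SX=\emptyset$. Otherwise, choose a facet $F$ of $Q$ containing $P$. Localizing on $X$, we may assume that there is a strict \'etale $S$-morphism
\[
X\to W:=S'\times_{\A_P}\A_Q,\qquad S':=S\times\A^r.
\]
Let $D\subset\ul W$ be the closed subscheme defined by the ideal $Q-F$.

(II) \emph{Away from $D$.} At a point $x\in X_D$, the elements of $Q$ that are units form a face $G\subset F$. The image of $P$ in $\ol\cM_{X,x}=Q/G$ lies in the proper face $F/G$. Thus $X_D\subset\partial_SX$, and we have a cofiber sequence
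\[
C(X-X_D)\to C(X)\to X/(X-X_D).
\]
The opens $X\times_{\A_Q}\A_{Q_q}$ with $q\in Q-F$ cover $X-X_D$. Each inclusion $P\subset Q_q$ is good, and $\ol{Q_q}^\gp$ has smaller rank because $q$ is not a unit. By induction, $C(X-X_D)$ is contractible. It remains to treat $X/(X-X_D)$.

(III) \emph{Near $D$.} Set $V:=S'\times_{\A_P}\A_F$. It is log smooth over $S$ since $P\subset F$ is good. The composite
\[
\Z[F]\to\Z[Q]\to\Z[Q]/(Q-F)
\]
is an isomorphism of $\Z[P]$-algebras, so $W\to V$ induces $D\simeq\ul V$. Let $Y\to V$ be the strict \'etale morphism whose underlying morphism is $X_D\to D\simeq\ul V$. Then
\[
W_Y:=Y\times_{\A_F}\A_Q=Y\times_VW
\]
is strict \'etale over $W$, and $(W_Y)_D\simeq X_D$ over $D$. Lemma \ref{excision} gives
\[
X/(X-X_D)\simeq W_Y/W_Y^\circ.
\]

Since $Y\to S$ is log smooth, (b) reduces us to showing that $W_Y/W_Y^\circ$ is contractible as a presheaf on $\lSm/Y$. By Corollary \ref{descent}(1), this can be checked on a root Nisnevich covering of $Y$. By Lemma \ref{interval}(2) for $F\subset Q$, the presheaf then becomes $\A_\N/\G_m$. Zariski excision identifies this with $\square/\A^1$, which is contractible.
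\end{proof}

As usual, $(\A^1)^{-1}\logSH_\tau(S)$ is the localization at the $\A^1$-projections and all their shifts and Tate twists.

\begin{thm}\label{main}
For every $S\in\lSch$ and $\tau\in\{\sNis,\setale,\ketale\}$, the localization functors induce equivalences
\[
(\A^1)^{-1}\logSH_\tau^\eff(S)\simeq\SH_\tau^\eff(S),\qquad(\A^1)^{-1}\logSH_\tau(S)\simeq\SH_\tau(S).
\]
The same holds for $\logDA$ and $\DA$ with any coefficients $\Lambda$.
\end{thm}
\begin{proof}
Let $\cF\in\logSH^\eff_\tau(S)$ be $\A^1$-invariant. For every integer $k$, the presheaf $\Omega^\infty(\cF[k])$ is a pointed object of $(\A^1)^{-1}\logH(S)$. By Theorem \ref{unstable}, the space of pointed maps from $C(X)$ to it is contractible. So $\cF(X)\to\cF(X-\partial_SX)$ has zero fiber, and $\cF\in\SH_\tau^\eff(S)$. This gives the first equivalence.

The category $(\A^1)^{-1}\logSH_\tau(S)$ consists of the spectra whose terms are all $\A^1$-invariant. It is thus the stabilization of $\SH_\tau^\eff(S)$ with respect to $(\P^1,0+\infty)$, which is equivalent there to $\G_m$. This gives the second equivalence. The $\Lambda$-linear case follows by passing to underlying spectra.
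\end{proof}

An explicit formula for the localization $L_\ver$ was not available in \cite[\S 4]{logA1}. For $\square$-invariant sheaves of spectra, it is the Suslin construction.

\begin{cor}
Let $\Delta^\bullet$ be the cosimplicial scheme of algebraic simplices. The localization $L_\ver\colon\logSH^\eff(S)\to\SH^\eff(S)$ is given by
\[
(L_\ver\cF)(X)\simeq\colim_{[k]\in\Delta^{\mathrm{op}}}\cF(X\times\Delta^k).
\]
\end{cor}
\begin{proof}
The right-hand side is the $\A^1$-localization of $\cF$ in presheaves. Each $\cF(-\times\Delta^k)$ lies in $\logSH^\eff(S)$. This subcategory is defined by finite limit conditions \cite[\S 2.1]{logA1}, so it is closed under colimits of presheaves of spectra. Now apply Theorem \ref{main}.
\end{proof}

\begin{exm}
The test case of \cite[Remark 4.3.11]{logA1} is $\N x\subset Q$, where $Q$ is generated by $x=(2,0)$, $(1,1)$, and $(0,2)$. Taking $e=(1,1)$ identifies $\A_Q$ with $\{z:2z\geq x\}$ over $\A_\N$. On the root cover $R_{2,x}$, the morphism $\A_Q-\partial_{\A_\N}\A_Q\to\A_Q$ becomes a product with $\G_m\to\A_\N$. So it is inverted in $(\A^1)^{-1}\logSH(\A_\N)$.
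\end{exm}

\begin{rmk}\label{sharp}
Theorem \ref{unstable} cannot be strengthened to say that $X-\partial_SX\to X$ is a $(\square,\A^1)$-equivalence. Over a field $k$, the objects of $\lSm/k$ are normal, and dividing covers are proper and birational. So the sheaf of sets $\cO^*$ lies in $(\A^1)^{-1}\logH(k)$. It does not invert $\G_m\to\A_\N$.
\end{rmk}

\subsection{Localization property}\label{localization}

The localization property asks that $j_\sharp j^*\to\id\to i_*i^*$ be a cofiber sequence and that $i_*$ be fully faithful, for every strict closed immersion $i$ with open complement $j$. It implies that the pair $(i^*,j^*)$ is conservative. Park proves it for $\SH^\eff_\tau$ and $\SH_\tau$ \cite[Theorems 3.3.6, 3.3.9, Proposition 3.3.10]{logA1}. By Theorem \ref{main}, it holds for $(\A^1)^{-1}\logSH_\tau$. We now show that one cannot invert less.

\begin{thm}\label{universal}
Let $\varphi\colon\logSH_\tau^\eff\to\sT$ be a functor of stable $\lSm$-premotivic $\infty$-categories over $\lSch$. Assume that $(i^*,j^*)$ is conservative on $\sT(S\times\square)$ for every $S$, where $i$ is the zero section and $j$ is its complement. Then $\varphi$ factors through $\SH_\tau^\eff$. The same holds with $\logSH_\tau$ and $\SH_\tau$.
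\end{thm}
\begin{proof}
Let $A\in\sT(S)$ be the cofiber of the zero section $\unit\to M(S\times\A^1)$. By Theorem \ref{main}, it suffices to show that $A=0$. Let $q\colon S\times\square\to S$ be the projection. Since $M(\square)\simeq\unit$, the functor $q^*$ is fully faithful.

For $k\geq0$, let $V_k$ be the total space of the line bundle $\cO(k\cdot\{0\})$ on $S\times\square$. Let $A_k\in\sT(S\times\square)$ be the cofiber of its zero section $\unit\to M(V_k)$, so that $A_0=q^*A$. The canonical morphism $V_k\to V_{k+1}$ is an isomorphism away from $0$ and is the zero map over $0$. Hence $A_\infty:=\colim A_k$ satisfies $i^*A_\infty=0$ and $j^*A_0\simeq j^*A_\infty$. By conservativity, the composite $j_\sharp j^*A_0\to A_0\to A_\infty$ is an isomorphism.

We obtain an endomorphism
\[
\epsilon\colon A_0\to A_\infty\simeq j_\sharp j^*A_0\to A_0
\]
such that $i^*\epsilon=0$ and $j^*\epsilon$ is invertible. Write $\epsilon=q^*\epsilon_0$ with $\epsilon_0\colon A\to A$. Restriction to the sections $0$ and $1$ shows that $\epsilon_0$ is both zero and invertible. Thus $A=0$.
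\end{proof}

\section{Comparison with motives over schemes}

In this section, $\tau=\sNis$. For a scheme, we identify $\SH$ with the category of Morel--Voevodsky by \eqref{park}. We show in \S\ref{strict} that compact motives are locally built from strict smooth morphisms, and we prove the second comparison theorem in \S\ref{computation}.

\subsection{Strict motives}\label{strict}

For $S\in\lSch$, the objects $M(X)(d)$ with $X\in\lSm/S$ and $d\in\Z$ are compact generators of $\SH(S)$; see the proof of \cite[Theorem 2.1.2]{logshriek}. Following \cite[Definition 2.5.1]{logshriek}, let $\SH^\st(S)$ be the localizing subcategory generated by those with $X\to S$ strict. We call its objects \emph{strict}.

Strict objects are preserved by tensor products, by pullbacks, and by $j_\sharp$ for an open immersion $j$. They are also preserved by $i_*$ for a strict closed immersion $i$. This follows from the localization property, because smooth schemes lift Zariski locally along closed immersions.

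The next two results are close to \cite[Theorem 3.2.4]{logGysin} and \cite[Proposition 2.5.3]{logshriek}. We derive the forms that we need from root descent.

\begin{lem}\label{toric}
Let $P\subset Q$ be good, with $P=Q\cap P^\gp$, and let $d$ be the rank of $Q^\gp/P^\gp$. Then $M(\A_Q)\simeq M(\A_P\times\G_m^d)$ in $\SH(\A_P)$.
\end{lem}
\begin{proof}
If $d=0$, then $P=Q$. Suppose $d=1$. We extend the notation $M$ to presheaves. For $b\le b'$ over any base, the subpresheaves $\{z\geq b\}$ and $\{z\le b'\}$ cover $\cM^\gp$ by Lemma \ref{compare}. Hence
\begin{equation}\label{halflines}
M(\cM^\gp)\simeq M\{z\geq b\}\amalg_{M\{b\le z\le b'\}}M\{z\le b'\}.
\end{equation}
For $b=b'=0$, the right-hand side is $M(\A_\N)\amalg_{M(\G_m)}M(\A_\N)$. So the inclusions of $\G_m$, $\{z\geq0\}$, and $\{z\le0\}$ into $\cM^\gp$ induce isomorphisms of motives. By translation, the same holds for all half-lines. By \eqref{halflines} and stability, it holds for $\{b\le z\le b'\}$ as well. Lemma \ref{interval}(1) and Corollary \ref{descent}(3) now show that $M(\A_Q)\to M(\cM^\gp)\simeq M(\A_P\times\G_m)$ is an isomorphism.

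If $d>1$, choose $q\in Q-P$. Let $L$ be the saturation of $P^\gp+\Z q$ in $Q^\gp$, and set $Q_1:=Q\cap L$. This is the monoid of lattice points of a full dimensional rational polyhedral cone in $L$, so it is fs and $Q_1^\gp=L$. The inclusions $P\subset Q_1$ and $Q_1\subset Q$ satisfy the hypotheses with ranks $1$ and $d-1$. Conclude by induction, using $g_\sharp$ for $g\colon\A_{Q_1}\to\A_P$.
\end{proof}

\begin{prop}\label{exact}
Let $f\colon X\to S$ be exact and log smooth, and assume that all $C_{f,x}$ are torsion free. Then $M(X)$ is strict.
\end{prop}
\begin{proof}
By localization and noetherian induction, we may assume that $\ul S$ is integral and that $S$ has a chart $P$ neat at the generic point. Then $P-\{0\}$ maps to zero in $\cO_S$, so the chart is neat everywhere. We use induction on the largest rank of the groups $\ol\cM^\gp_{X,x}$, starting with $X=\emptyset$.

Let $x\in X$ and $Q:=\ol\cM_{X,x}$. By hypothesis, $P\to Q$ is a good inclusion. Choose a retraction $\rho\colon Q^\gp\to P^\gp$. The automorphism $(q,p)\mapsto(q,p-\rho(q))$ of $Q\oplus P^\gp$ identifies the target in Lemma \ref{chart} with $W\times\A_{P^\gp}$, where $W:=S\times_{\A_P}\A_Q$. So we obtain a strict smooth morphism
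\[
h\colon V\times T\to W
\]
for a neighborhood $V$ of $x$. Let $O\subset\ul W$ be defined by $Q-\{0\}$. Then $O\simeq\ul S$, and the open image of $h$ meets $O$.

We claim that $M(W)$ and $M(W-O)$ are strict. For a face $G$ of $Q$, set $W_G:=S\times_{\A_P}\A_{Q_G}$. If $G\cap P\neq0$, then $W_G$ is empty. Otherwise, the ideal $Q-G$ defines the closed subscheme $\ul S\times\ul{\A_G}\supset O$ of $\ul W$. The image of $h$ meets its dense open subscheme $\ul S\times\A_{G^\gp}$. So $P\to Q/G$ occurs as a stalk of $f$ and is exact. This gives $P=Q_G\cap P^\gp$, and $M(W_G)$ is strict by Lemma \ref{toric}. We have $W=W_0$, while the $W_G$ with $G\neq0$ cover $W-O$ and are closed under intersection. The claim follows.

By Zariski descent and passage to retracts, it suffices to show that $M(X')$ is strict for every open $X'\subset V\times T$ with a strict \'etale $W$-morphism $X'\to W\times\A^r$. Let $Y$ be strict \'etale over $S\times\A^r$ with $\ul Y=X'_O$. Lemma \ref{excision}, applied to $X'$ and $Y\times_SW$, gives a cofiber sequence
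\[
M(X'-X'_O)\to M(X')\to M(Y)\otimes\mathrm{cofib}(M(W-O)\to M(W)).
\]
The last term is strict by the claim. The morphism $X'-X'_O\to S$ satisfies the hypotheses, and all its ranks are smaller than that of $Q^\gp$. So the first term is strict by induction.
\end{proof}

\begin{cor}\label{local}
Every compact object of $\SH(S)$ becomes strict on a root Nisnevich covering of $S$.
\end{cor}
\begin{proof}
Any two coverings have a common refinement. So the objects with this property form a thick subcategory closed under Tate twists, and it suffices to treat $M(X)$ for $X\in\lSm/S$. After a Zariski covering and dividing covers of $S$, the morphism $X\to S$ is exact \cite[Proposition 4.2.1]{logA1}. Exactness is stable under pullback. Now use Lemma \ref{torsion} and Proposition \ref{exact}.
\end{proof}

\subsection{Modules over the underlying scheme}\label{computation}

For $X\in\lSch$, let $p_X\colon X\to\ul X$ forget the log structure, and consider the commutative algebra
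\[
\cK_X:=p_{X*}\unit\in\SH(\ul X).
\]
We use the following case of Park's projection formula \cite[Theorem 3.7.8]{logshriek}, applied to the proper morphism $p_X$. For every $E\in\SH(\ul X)$, the canonical morphism
\begin{equation}\label{projection}
\cK_X\otimes E\to p_{X*}p_X^*E
\end{equation}
is an isomorphism. The next proposition is a formal consequence.

\begin{prop}\label{modules}
The functor $p_{X*}$ induces an equivalence
\[
\SH^\st(X)\simeq\Mod_{\cK_X}(\SH(\ul X)).
\]
If $X$ has a chart $P$ with $P^\gp$ torsion free, then $\cK_X\simeq a^*j_*\unit$. Here $a\colon\ul X\to\ul X\times\ul{\A_P}$ is the graph of the chart, and $j$ is the inclusion of $\ul X\times\A_{P^\gp}$.
\end{prop}
\begin{proof}
The monoidal functor $p_X^*\colon\SH(\ul X)\to\SH^\st(X)$ takes compact generators to compact generators. Its right adjoint is therefore conservative and preserves colimits. With \eqref{projection}, the equivalence follows from the Barr--Beck theorem in the form \cite[Proposition 5.29]{MNN}.

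For the second claim, set $Y:=\ul X\times\A_P$. For $Z\in\lSm/Y$, the open $Z\times_{\A_P}\A_{P^\gp}$ contains the locus where the log structure of $Z$ is trivial. So $\ver$-invariance over $\ul X$ gives $\cK_Y\simeq j_*\unit$. Localization and \eqref{projection} give isomorphisms of algebras
\[
a_*a^*\cK_Y\simeq\cK_Y\otimes a_*\unit\simeq p_{Y*}p_Y^*a_*\unit\simeq a_*\cK_X.
\]
Apply $a^*$ to conclude.
\end{proof}

Through this equivalence, we regard $X\mapsto\Mod_{\cK_X}(\SH(\ul X))^\omega$ as the full subpresheaf of $\SH(-)^\omega$ formed by the strict compact objects.

\begin{thm}\label{structure}
Let $S\in\lSch$. The presheaves $\SH(-)$ and $\SH(-)^\omega$ on $\lSm/S$ are root Nisnevich sheaves, and $\SH(-)^\omega$ is the sheafification of
\[
X\mapsto\Mod_{\cK_X}(\SH(\ul X))^\omega.
\]
In particular, for $\cF,\cG\in\SH(S)^\omega$, there is a root Nisnevich covering with \v{C}ech nerve $h_k\colon Y_k\to S$ such that
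\[
\hom_{\SH(S)}(\cF,\cG)\simeq\lim_{[k]\in\Delta}\hom_{\cK_{Y_k}}(p_{Y_k*}h_k^*\cF,\,p_{Y_k*}h_k^*\cG).
\]
\end{thm}
\begin{proof}
Both presheaves take finite disjoint unions to products. Let $h_k\colon Y_k\to X$ be the \v{C}ech nerve of a root Nisnevich covering. The functor $h_0^*$ preserves colimits and is conservative by Corollary \ref{descent}(3). The left adjoints of log smooth pullbacks satisfy base change. Hence $\SH(X)\simeq\lim_k\SH(Y_k)$ by \cite[Corollary 4.7.5.3]{HA}.

Pullbacks preserve compact objects. Conversely, suppose that $h_0^*\cF$ is compact. The compact object $\unit\simeq\colim_kM(Y_k)$ is a retract of a finite colimit of the $M(Y_k)$. So $\cF$ is a retract of a finite colimit of the compact objects $M(Y_k)\otimes\cF\simeq h_{k\sharp}h_k^*\cF$. Thus $\cF$ is compact, and $\SH(-)^\omega$ is a sheaf.

The inclusion of the strict compact objects is fully faithful. It is locally essentially surjective by Corollary \ref{local}. On spaces of $n$-simplices, it is therefore a locally surjective monomorphism of presheaves for every $n$. So it becomes an equivalence after sheafification.

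For the last formula, choose a covering on which $\cF$ and $\cG$ are strict, and use Proposition \ref{modules}.
\end{proof}

\end{document}
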